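\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\U{\mathbb{D}}
\newcommand\V{\mathcal{V}}
\newcommand\A{\mathcal{A}}
\newcommand\dbar{\overline{\partial}}
\newcommand\Bergman{\mathcal{A}_{\alpha}^2}
\newcommand\Bergmaninf{\mathcal{A}_{\alpha}^\infty}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Multiple sampling and interpolation: an elementary proof]{An Elementary Approach to Multiple Sampling and Interpolation in Bergman Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
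We give short, self-contained proofs of the theorems of Aadi, Cruz, Hartmann and Kellay on sampling and interpolation with unbounded multiplicities in weighted Bergman spaces. Sampling rests on the Schwarz lemma. Interpolation is carried out by an explicit formula, which works for $p=2$ and $p=\infty$ alike and under a weaker separation hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Sampling and interpolating sequences for Bergman spaces were described by Seip \cite{Sei93} in terms of densities, and Berndtsson and Ortega-Cerd\`a \cite{BO95} later treated such problems by $\dbar$-methods. Bounded multiplicities were considered by Brekke and Seip \cite{BS} in the Fock space, and by Krosky and Schuster \cite{KS} and Luecking \cite{Lue14} in Bergman spaces. For unbounded multiplicities, Borichev, Hartmann, Kellay and Massaneda \cite{BHKM} replaced densities in the Fock space by covering and separation conditions on disks whose size grows with the multiplicity. Aadi, Cruz, Hartmann and Kellay \cite{ACHK} obtained the corresponding theorems for Bergman spaces, and Cruz, Massaneda and Ortega-Cerd\`a \cite{CMO} did so for spaces of polynomials.

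The proofs in \cite{ACHK} use estimates for the incomplete $\beta$-function, a uniqueness theorem obtained by an inductive modification of subharmonic functions, and two theorems on the $\dbar$-equation with subharmonic weights, due to Ohsawa for $p=2$ and to Berndtsson for $p=\infty$. Our purpose is to prove the same theorems without any of these. Apart from basic facts on Bergman spaces \cite{HKZ00}, we need only the Schwarz lemma, the sub-mean value inequality and the Cauchy--Pompeiu formula.

\medskip

Let us fix the notation. We write $dA=dx\,dy/\pi$, $\tau(z)=1-|z|^2$, and
\[
\varphi_\lambda(z)=\frac{\lambda-z}{1-\overline\lambda z},\qquad
\rho(\lambda,z)=|\varphi_\lambda(z)|,\qquad
1-\rho(\lambda,z)^2=\frac{\tau(\lambda)\tau(z)}{|1-\overline\lambda z|^2}.
\]
The distance $\rho$ and the measure $d\V=\tau^{-2}dA$ are M\"obius invariant. Throughout, $p$ is $2$ or $\infty$, and
\[
s=\alpha+1\quad (p=2,\ \alpha>-1),\qquad\qquad s=\alpha\quad (p=\infty,\ \alpha>0).
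\]
With $d\sigma=s\,\tau^{-1}dA$, put $\|f\|_E=\|\tau^{s/2}f\|_{L^p(E,\sigma)}$ for $E\subset\U$, and $\|f\|=\|f\|_\U$. The Bergman space $\A=\A^p_\alpha$ consists of the $f\in\Hol(\U)$ with $\|f\|<\infty$. Thus
\[
\|f\|^2=(\alpha+1)\int_\U|f|^2\tau^\alpha\,dA\quad (p=2),\qquad
\|f\|=\sup_\U\tau^{\alpha/2}|f|\quad(p=\infty).
\]
The operators
\[
T_\lambda f(z)=\Big(\frac{\sqrt{\tau(\lambda)}}{1-\overline\lambda z}\Big)^{s+2/p}f(\varphi_\lambda(z))
\]
are involutions, and $\|T_\lambda f\|_E=\|f\|_{\varphi_\lambda(E)}$. We set $k_z=T_z1$, so that $\|k_z\|=1$. For $p=2$ this is the normalized reproducing kernel: $\langle f,k_z\rangle=\tau(z)^{(s+1)/2}f(z)$. In particular $\Bergman\subset\A^\infty_{\alpha+2}$. An orthonormal basis of $\Bergman$ is given by $e_j=\sqrt{c_j}\,z^j$, where $\sum_{j\ge0}c_jt^j=(1-t)^{-s-1}$.

A \emph{divisor} $X=\{(\lambda,m_\lambda)\}_{\lambda\in\Lambda}$ is a countable set $\Lambda\subset\U$ with integer multiplicities $m_\lambda\ge1$. Let $N_\lambda$ be the space of those $f\in\A$ which have a zero of order at least $m_\lambda$ at $\lambda$, and let
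\[
N_X=\bigcap_{\lambda\in\Lambda}N_\lambda,\qquad
[f]_\lambda=\dist(f,N_\lambda),\qquad
\|f\|_X=\big\|([f]_\lambda)_{\lambda\in\Lambda}\big\|_{\ell^p}.
\]

\begin{definition}
We call $X$ \emph{sampling} for $\A$ if $\|f\|_X\asymp\|f\|$ on $\A$, and a \emph{uniqueness divisor} if $N_X=\{0\}$. We call it \emph{interpolating} if, whenever $g_\lambda\in\A$ and $([g_\lambda]_\lambda)\in\ell^p$, there is $f\in\A$ with $f-g_\lambda\in N_\lambda$ for all $\lambda\in\Lambda$.
\end{definition}

For $p=2$, the functions $T_\lambda e_j$, $j<m_\lambda$, form an orthonormal basis of $N_\lambda^\perp$. Hence $[f]_\lambda^2=\sum_{j<m_\lambda}|\langle f,T_\lambda e_j\rangle|^2$, and these are the notions of \cite{ACHK}. If $X$ is interpolating, the closed graph theorem, applied to the map from the data to $\A/N_X$, gives a constant $M_X$ such that $f$ can be chosen with $\|f\|\le M_X\|([g_\lambda]_\lambda)\|_{\ell^p}$.

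It is convenient to label disks by the multiplicity they carry per unit of invariant area. For $\kappa>0$ let
\[
D_\lambda^\kappa=\Big\{z\in\U:\ \rho(\lambda,z)^2<\frac{m_\lambda}{m_\lambda+\kappa}\Big\},
\qquad\text{so that}\qquad \V(D_\lambda^\kappa)=\frac{m_\lambda}{\kappa}.
\]
These disks shrink as $\kappa$ grows, and the critical value is $\kappa=s$.

\begin{definition}
The \emph{finite overlap condition} for $X$ is the requirement that
\[
S_X=\sup_{z\in\U}\#\{\lambda\in\Lambda: z\in D^s_\lambda\}<\infty .
\]
\end{definition}

Here are the two main theorems.

\begin{theorem}\label{ThmSamp}
Let $\alpha>-1$ and $s=\alpha+1$.
\begin{enumerate}[label=(\alph*)]
\item If $X$ is sampling for $\Bergman$, then $S_X<\infty$, and for some $\kappa\in(0,s)$ the disks $D^\kappa_\lambda$ cover $\U$.
\item Let $S_X<\infty$. There is $\kappa>s+1$, depending only on $\alpha$ and $S_X$, such that $X$ is sampling for $\Bergman$ whenever the disks $D_\lambda^\kappa$ cover $\U\setminus K$ for some compact $K\subset\U$.
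\end{enumerate}
\end{theorem}

\begin{theorem}\label{ThmInter}
Let $\alpha>-1$ and $s=\alpha+1$.
\begin{enumerate}[label=(\alph*)]
\item If $X$ is interpolating for $\Bergman$, then for some $\kappa>s$ the disks $D^\kappa_\lambda$ are pairwise disjoint.
\item If for some $\kappa\in(0,s)$ the disks $D_\lambda^\kappa$ are pairwise disjoint, then $X$ is interpolating for $\Bergman$.
\end{enumerate}
\end{theorem}

In \cite{ACHK} the conditions are written with the disks
\[
\Delta_\lambda(C)=\Big\{z\in\U:\ \rho(\lambda,z)^2<\frac{m_\lambda+C}{m_\lambda+s}\Big\}.
\]
The identity $(m+C)(m+s-C)-m(m+s)=C(s-C)$ shows that
\begin{equation}\label{compare}
D_\lambda^{s-C}\subset\Delta_\lambda(C)\quad(0<C<s),\qquad\qquad
\Delta_\lambda(-C)\subset D_\lambda^{s+C}\quad(0<C<m_\lambda).
\end{equation}
Take $C=|\kappa-s|$. By the first inclusion, Theorems \ref{ThmSamp}(a) and \ref{ThmInter}(b) hold with $\Delta_\lambda(C)$ in place of $D^\kappa_\lambda$. By the second, Theorems \ref{ThmSamp}(b) and \ref{ThmInter}(a) hold with the disks $\Delta_\lambda(-C)$, $m_\lambda>C$. These are Theorems 1.4 and 1.5 of \cite{ACHK}, except that the sufficient condition for interpolation there also requires $C>(1-e^{-1})s$. Any $C\in(0,s)$ is therefore enough, contrary to a remark in \cite{ACHK}. The analogous fact for the Hilbertian Fock space is in \cite{BHKM}.

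The uniqueness theorems of \cite{ACHK} are not needed for sampling, but they follow in a few lines from the same lemmas.

\begin{theorem}\label{ThmUniq}
Suppose that the disks $D_\lambda^\kappa$ cover $\U\setminus K$ for some compact $K\subset\U$. Then $X$ is a uniqueness divisor for $\Bergmaninf$ if $0<\alpha<\kappa$, and for $\Bergman$ if $-1<\alpha<\kappa-2$.
\end{theorem}

Several of the ideas below come from earlier work. For sampling we keep the outline of \cite{BHKM,ACHK}: local estimates, tests on reproducing kernels, and normal families. Lemma \ref{LemSchwarz} is a version, for integral means, of the maximum principle argument used in those papers for $p=\infty$. What changes is that the local estimates are obtained by comparing two radii, with no asymptotics, and that the compact set $K$ is removed by multiplying by $z^n$.

For interpolation, the closest work is Luecking's. He attached the convergence factors $\exp(1-\overline w\varphi_w)$ to Blaschke factors in \cite{Lue96}, and in \cite{Lue03} he solved the $\dbar$-equation by means of peak functions and Schur's test. Related weighted Cauchy kernels appear in \cite{BA,OC}, and peak functions are used for Bergman interpolation in \cite{SS}. The device of spreading a point mass over a disk is taken from \cite{BO95,BHKM}. Our contribution is to attach the convergence factors to the spread masses instead of the points. The peak functions are then given in closed form, with a bound in which the multiplicities do not appear (Lemma \ref{LemPeak}).

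Section \ref{SecZeros} contains two lemmas common to both norms and the proof of Theorem \ref{ThmUniq}. Theorems \ref{ThmSamp} and \ref{ThmInter} are proved in Section \ref{SecL2}, and their uniform counterparts in Section \ref{SecUnif}.

We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the functions and points involved, and $a\asymp b$ if also $b\lesssim a$. When one point $\lambda$ is under discussion, we put $m=m_\lambda$ and $t_\kappa=m/(m+\kappa)$.

\section{Zeros and a Schwarz type lemma}\label{SecZeros}

In this section $p$ may be $2$ or $\infty$. For $\kappa>s$ put
\[
\eta(\kappa)=\Big(\frac{\kappa}{s}\Big)^{s}\Big(\frac{1+s}{1+\kappa}\Big)^{1+s}.
\]
Its logarithmic derivative is $(s-\kappa)/(\kappa(1+\kappa))$, so $\eta$ decreases strictly from $1$ to $0$ on $(s,\infty)$.

\begin{lemma}\label{LemSchwarz}
If $\kappa>s$ and $f\in N_\lambda$, then $\|f\|^2_{D_\lambda^\kappa}\le\eta(\kappa)\|f\|^2_{D^s_\lambda}$.
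\end{lemma}

\begin{proof}
Applying $T_\lambda$, we may assume $\lambda=0$. Let $\theta=t_\kappa/t_s=(m+s)/(m+\kappa)<1$. For $0<t<t_s$,
\[
\theta^m\Big(\frac{1-\theta t}{1-t}\Big)^s\le\theta^m\Big(\frac{1-t_\kappa}{1-t_s}\Big)^s
=\Big(\frac\kappa s\Big)^s\Big(1+\frac{\kappa-s}{m+s}\Big)^{-(m+s)}\le\eta(\kappa),
\]
because the last power is largest for $m=1$. Let $M(t)$ be the square of the $L^p$ mean of $f$ on the circle $|z|^2=t$. Since $f/z^m$ is holomorphic, $M(\theta t)\le\theta^mM(t)$. Hence
\[
M(\theta t)(1-\theta t)^s\le\eta(\kappa)\,M(t)(1-t)^s,\qquad 0<t<t_s.
\]
If $p=\infty$, take the supremum over $t$. If $p=2$, multiply by $\frac{\theta}{1-\theta t}\le\frac1{1-t}$ and integrate.
\end{proof}

The next lemma allows us to disregard compact sets.

\begin{lemma}\label{LemCompact}
Let $K\subset\U$ be compact.
\begin{enumerate}[label=(\alph*)]
\item If $\|f\|\lesssim\max_K|f|$ on $N_X$, then $N_X=\{0\}$.
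\item If $\|f\|\lesssim\|f\|_X+\max_K|f|$ on $\A$, then $\|f\|\lesssim\|f\|_X$ on $\A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $K\subset\{|z|\le r\}$ with $r<1$. If $f\in N_X$, then $z^nf\in N_X$, so $\|z^nf\|=O(r^n)$. Point evaluations being bounded, $w^nf(w)=O(r^n)$ for each $w\in\U$. Thus $f(w)=0$ for $|w|>r$, and $f=0$.

(b) Suppose that $\|f_n\|=1$ and $\|f_n\|_X\to0$. By Montel's theorem and Fatou's lemma we may assume that $f_n\to f\in\A$ locally uniformly. Since $[f_n]_\lambda\to0$ for each $\lambda$, we have $f\in N_X$, and so $f=0$ by (a). Then $\|f_n\|_X+\max_K|f_n|\to0$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmUniq}]
Let $p=\infty$ and $f\in N_X$. By Lemma \ref{LemSchwarz}, $\|f\|_{\U\setminus K}^2\le\eta(\kappa)\|f\|^2$ with $\eta(\kappa)<1$. Therefore $\|f\|\le\max_K|f|$, and Lemma \ref{LemCompact}(a) applies. The case $p=2$ follows from the inclusion $\Bergman\subset\A^\infty_{\alpha+2}$.
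\end{proof}

\section{Sampling and interpolation in $\Bergman$}\label{SecL2}

\subsection{Local $L^2$-estimates}

Here $p=2$, and $P_\lambda$ is the orthogonal projection onto $N_\lambda^\perp$, so that $[f]_\lambda=\|P_\lambda f\|$.

\begin{lemma}\label{LemLocal}
There are $A_s,a_s>0$, depending only on $s$, such that for $f\in\Bergman$ and $\kappa>s$:
\begin{enumerate}[label=(\alph*)]
\item $[f]_\lambda^2\le A_s\|f\|^2_{D^s_\lambda}$;
\item $\|f\|^2_{D^\kappa_\lambda}\le[f]_\lambda^2+\eta(\kappa)\|f\|^2_{D^s_\lambda}$;
\item $\|k_z-P_\lambda k_z\|^2\le(s+1)/\kappa$ if $z\in D^\kappa_\lambda$;
\item $[k_z]_\lambda^2\ge a_s$ if $z\in D^s_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) and (b) we may assume $\lambda=0$. The monomials are then orthogonal on each disk $D^\kappa_\lambda$, and $P_\lambda f$ is the Taylor polynomial of $f$ of degree less than $m$.

(a) By orthogonality it suffices to treat $f=z^j$ with $j<m$. We have $t_s^j\ge t_s^m\ge e^{-s}$ and $t_s\ge1/(1+s)$. Hence
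\[
\|z^j\|^2_{D_\lambda^s}\ge s\int_{t_s^2}^{t_s}t^j(1-t)^{s-1}dt
\ge e^{-2s}\big((1+t_s)^s-1\big)(1-t_s)^s\gtrsim(1-t_s)^s,
\]
whereas $\|z^j\|^2_{\U\setminus D^s_\lambda}\le\|1\|^2_{\U\setminus D^s_\lambda}=(1-t_s)^s$.

(b) By orthogonality and Lemma \ref{LemSchwarz},
\[
\|f\|^2_{D_\lambda^\kappa}=\|P_\lambda f\|^2_{D_\lambda^\kappa}+\|f-P_\lambda f\|^2_{D_\lambda^\kappa}
\le[f]_\lambda^2+\eta(\kappa)\|f-P_\lambda f\|^2_{D_\lambda^s},
\]
and $\|f-P_\lambda f\|_{D_\lambda^s}\le\|f\|_{D_\lambda^s}$.

(c) Put $t=\rho(\lambda,z)^2$. The reproducing property gives
\[
[k_z]_\lambda^2=\tau(z)^{s+1}\sum_{j<m}|T_\lambda e_j(z)|^2=(1-t)^{s+1}\sum_{j<m}c_jt^j=:\Phi(t).
\]
For $t\le t_\kappa$ we get
\[
\|k_z-P_\lambda k_z\|^2=1-\Phi(t)\le(1-t)^{s+1}\sum_{j\ge0}\frac jm\,c_jt^j=\frac{(s+1)t}{m(1-t)}\le\frac{s+1}\kappa .
\]

(d) Take $\kappa=2s+2$ in the last inequality. Then $\Phi(t)\ge1/2$ for $t\le t_\kappa$. For $t_\kappa\le t\le t_s$, since $\Phi(t)/(1-t)^{s+1}$ is nondecreasing,
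\[
\Phi(t)\ge\frac12\Big(\frac{1-t_s}{1-t_\kappa}\Big)^{s+1}\ge\frac12\Big(\frac s{2s+2}\Big)^{s+1}.\qedhere
\]
\end{proof}

\subsection{Sampling for $\Bergman$}

\begin{proof}[Proof of Theorem \ref{ThmSamp}]
\emph{Necessary part.} Suppose that $L^{-1}\le\|k_z\|_X^2\le L$ for all $z\in\U$. Lemma \ref{LemLocal}(d) gives $S_X\le L/a_s$.

Let $z$ lie in none of the disks $D_\lambda^\kappa$, and let $w\in D_\lambda^s$. With $a=\varphi_\lambda(z)$ and $b=\varphi_\lambda(w)$ we have $\tau(a)\le\kappa/(m+\kappa)$ and $\tau(b)>s/(m+s)$, so
\[
1-\rho(z,w)^2=\frac{\tau(a)\tau(b)}{|1-\overline ab|^2}\le\frac{\tau(a)\tau(b)}{(1-|b|)^2}
\le\frac{4\tau(a)}{\tau(b)}\le\frac{4\kappa(s+1)}{s}=:\delta.
\]
Thus all the disks $D_\lambda^s$ lie in $\varphi_z(E)$, where $E=\{\tau\le\delta\}$. By Lemma \ref{LemLocal}(a),
\[
L^{-1}\le\|k_z\|_X^2\le A_sS_X\|k_z\|^2_{\varphi_z(E)}=A_sS_X\|1\|_E^2\le A_sS_X\,\delta^s.
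\]
This is impossible when $\kappa$ is small, so for such $\kappa$ the disks $D^\kappa_\lambda$ cover $\U$.

\medskip
\emph{Sufficient part.} Lemma \ref{LemLocal}(a) gives $\|f\|_X^2\le A_sS_X\|f\|^2$. Choose $\kappa>s+1$ with $\eta(\kappa)S_X\le1/2$. If the disks $D_\lambda^\kappa$ cover $\U\setminus K$, then by Lemma \ref{LemLocal}(b),
\[
\|f\|^2\le\|f\|_K^2+\sum_{\lambda\in\Lambda}\|f\|^2_{D_\lambda^\kappa}\le\max_K|f|^2+\|f\|_X^2+\tfrac12\|f\|^2 .
\]
Lemma \ref{LemCompact}(b) now gives $\|f\|\lesssim\|f\|_X$.
\end{proof}

\subsection{Interpolation for $\Bergman$}\label{SubInter}

We first construct functions that vanish on the divisor, equal $1$ at a given point $\zeta$, and have controlled growth.

\begin{lemma}\label{LemPeak}
Let $\Lambda$ be finite and $\beta>0$. Suppose that the disks $D^\beta_\lambda$ are pairwise disjoint, let $\Omega$ be their union, and let $B=\prod_{\lambda}\varphi_\lambda^{m_\lambda}$. For $z\in\U$ and $\zeta\in\U\setminus\Omega$ define
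\[
\Psi(z,\zeta)=\frac{B(z)}{B(\zeta)}\exp\Big(\beta\int_\Omega\overline{\varphi_w(\zeta)}\,\big(\varphi_w(\zeta)-\varphi_w(z)\big)\,d\V(w)\Big).
\]
Then $\Psi$ is continuous, holomorphic in $z$, and satisfies $\Psi(\zeta,\zeta)=1$ and
\begin{equation}\label{peak}
|\Psi(z,\zeta)|^2\le e^\beta\big(1-\rho(z,\zeta)^2\big)^{-\beta}.
\end{equation}
\end{lemma}

\begin{proof}
As $\Omega$ is relatively compact in $\U$, only \eqref{peak} needs proof. The function $w\mapsto\log|\varphi_w(z)|^2=\log|\varphi_z(w)|^2$ is subharmonic, and it is harmonic away from $z$. Compose it with $\varphi_\lambda$ and use the sub-mean value inequality at the origin. Since $m_\lambda=\beta\,\V(D^\beta_\lambda)$, we obtain
\[
m_\lambda\log|\varphi_\lambda(z)|^2\le\beta\int_{D_\lambda^\beta}\log|\varphi_w(z)|^2\,d\V(w),
\]
with equality if $z\notin D_\lambda^\beta$. We sum over the disjoint disks, using the inequality at $z$ and the equality at $\zeta$. With $a=\varphi_w(z)$ and $b=\varphi_w(\zeta)$, this gives
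\[
\log|\Psi(z,\zeta)|^2\le\beta\int_\Omega\Big(\log\frac{|a|^2}{|b|^2}+2\operatorname{Re}\,\overline b(b-a)\Big)d\V(w).
\]
The integrand equals $|a-b|^2+h(b)-h(a)$, where $h(a)=|a|^2-1-\log|a|^2\ge0$. Dropping $-h(a)$ and then enlarging $\Omega$ to $\U$, we get
\[
\log|\Psi(z,\zeta)|^2\le\beta\int_\U h(b)\,d\V(w)+\beta\int_\U|a-b|^2\,d\V(w).
\]
Both integrals can be computed. By the invariance of $\V$,
\[
\int_\U h(b)\,d\V(w)=\int_0^1\frac{t-1-\log t}{(1-t)^2}\,dt=\sum_{n\ge2}\frac1{n(n-1)}=1.
\]
From the expansion $\varphi_w(z)=w-\tau(w)\sum_{n\ge1}\overline w^{\,n-1}z^n$ and Parseval's identity,
\[
\int_\U|a-b|^2\,d\V(w)=\sum_{n\ge1}\frac{|z^n-\zeta^n|^2}{n}=\log\frac{|1-\overline\zeta z|^2}{\tau(z)\tau(\zeta)}=\log\frac1{1-\rho(z,\zeta)^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmInter}]
\emph{Sufficient part.} This argument is valid for both $p=2$ and $p=\infty$. Replacing each $g_\lambda$ by another element of $g_\lambda+N_\lambda$, we may assume that $(\|g_\lambda\|)\in\ell^p$. It is enough to treat finite $\Lambda$ and to find an interpolating $f$ with
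\begin{equation}\label{goal}
\|f\|\lesssim\big\|(\|g_\lambda\|)\big\|_{\ell^p},
\end{equation}
where the constant depends only on $s$ and $\kappa$. The general case then follows from Montel's theorem and Fatou's lemma.

Fix $\beta=(\kappa+s)/2$. The disks $D_\lambda^\beta\subset D_\lambda^\kappa$ are disjoint, so Lemma \ref{LemPeak} applies. Fix also a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1/\beta]$ and $\chi=0$ on $[1/\kappa,\infty)$, and set
\[
F=\sum_{\lambda\in\Lambda}\chi(x_\lambda)\,g_\lambda,\qquad
x_\lambda=\frac{|\varphi_\lambda|^2}{m_\lambda(1-|\varphi_\lambda|^2)}.
\]
Note that $D^\kappa_\lambda=\{x_\lambda<1/\kappa\}$ and $D^\beta_\lambda=\{x_\lambda<1/\beta\}$. Thus $F$ is smooth with compact support in $\U$, it equals $g_\lambda$ on $D_\lambda^\beta$, and $\dbar F=0$ on $\Omega$. Since $\tau|\varphi_\lambda'|=1-|\varphi_\lambda|^2$,
\[
\tau\,|\dbar x_\lambda|=\frac{|\varphi_\lambda|}{m_\lambda(1-|\varphi_\lambda|^2)}\le1+x_\lambda\le1+\frac1\kappa\qquad\text{on }D_\lambda^\kappa .
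\]
The disks $D^\kappa_\lambda$ being disjoint, it follows that
\begin{equation}\label{cutoff}
\|F\|+\|\tau\,\dbar F\|\lesssim\big\|(\|g_\lambda\|)\big\|_{\ell^p}.
\end{equation}

The interpolating function is
\begin{equation}\label{formula}
f(z)=\int_{\U\setminus\Omega}\frac{1-Q(z,\zeta)}{z-\zeta}\,\dbar F(\zeta)\,dA(\zeta),
\qquad Q(z,\zeta)=\Psi(z,\zeta)\Big(\frac{\tau(\zeta)}{1-\overline\zeta z}\Big)^s.
\end{equation}
Since $Q(\zeta,\zeta)=1$, the integrand is holomorphic in $z\in\U$, and so is $f$. By the Cauchy--Pompeiu formula, $f=F-u$, where
\[
u(z)=\int_{\U\setminus\Omega}\frac{Q(z,\zeta)}{z-\zeta}\,\dbar F(\zeta)\,dA(\zeta).
\]
On $\Omega$ the function $u/B$ is holomorphic. Hence $f-g_\lambda$ has a zero of order at least $m_\lambda$ at $\lambda$.

It remains to estimate $u$. With $\varepsilon=(s-\beta)/2>0$, inequality \eqref{peak} gives
\[
\tau(z)^{s/2}|u(z)|\lesssim\int_\U H(z,\zeta)\,\tau(\zeta)^{s/2+1}|\dbar F(\zeta)|\,d\sigma(\zeta),
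\qquad H(z,\zeta)=\frac{(1-\rho(z,\zeta)^2)^\varepsilon}{|z-\zeta|}.
\]
Substitute $\zeta=\varphi_z(w)$, so that $|z-\zeta|=|w|\tau(z)/|1-\overline zw|$ and $d\sigma(\zeta)=s\,\tau(\zeta)\,d\V(w)$. Uniformly in $z$,
\[
\int_\U H(z,\zeta)\,d\sigma(\zeta)=s\int_\U\frac{\tau(w)^{\varepsilon-1}}{|w|\,|1-\overline zw|}\,dA(w)
\lesssim\int_0^1(1-r)^{\varepsilon-1}\log\frac2{1-r}\,dr<\infty .
\]
So the kernel $H$ defines a bounded operator on $L^\infty(\sigma)$. Being symmetric, it also defines one on $L^2(\sigma)$, by the Cauchy--Schwarz inequality and Fubini's theorem (Schur's test). Therefore $\|u\|\lesssim\|\tau\,\dbar F\|$, and \eqref{goal} follows from \eqref{cutoff}.

\medskip
\emph{Necessary part.} Let $\kappa>s$ and $z\in D_\lambda^\kappa\cap D^\kappa_{\lambda'}$ with $\lambda\ne\lambda'$. Interpolating $k_z$ at $\lambda'$ and $0$ elsewhere, we find $f$ with
\begin{equation}\label{split}
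f\in N_\lambda,\qquad k_z-f\in N_{\lambda'},\qquad\|f\|\le M_X.
\end{equation}
By Lemma \ref{LemLocal}(c),
\[
1=\langle f,k_z-P_\lambda k_z\rangle+\langle k_z-f,k_z-P_{\lambda'}k_z\rangle\le(2M_X+1)\sqrt{(s+1)/\kappa}.
\]
Hence the disks are pairwise disjoint as soon as $\kappa>(s+1)(2M_X+1)^2$.
\end{proof}

\section{The $\Bergmaninf$-case}\label{SecUnif}

Now $p=\infty$ and $s=\alpha>0$. By \eqref{compare}, the two theorems below contain the sampling and interpolation theorems of \cite[Section 4]{ACHK}. Again the lower bound imposed there on the separation constant is not needed.

\subsection{Local $L^\infty$-estimates}

\begin{lemma}\label{LemLocalInf}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $\kappa>s$ and $f\in\Bergmaninf$, then $\|f\|_{D^\kappa_\lambda}\le2[f]_\lambda+\sqrt{\eta(\kappa)}\,\|f\|$.
\item If $\kappa>0$ and $z\notin D_\lambda^\kappa$, then $[k_z]_\lambda^2\le(2\kappa)^s$.
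\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $g\in N_\lambda$, Lemma \ref{LemSchwarz} gives
\[
\|f\|_{D_\lambda^\kappa}\le\|f-g\|+\sqrt{\eta(\kappa)}\,\|g\|\le2\|f-g\|+\sqrt{\eta(\kappa)}\,\|f\|.
\]
Take the infimum over $g$.

(b) Since $T_\lambda k_z$ is a unimodular multiple of $k_{\varphi_\lambda(z)}$, we may assume $\lambda=0$. Then $m\tau(z)\le\kappa$. The function $g(w)=k_z(w)\big(1-(\overline zw)^m\big)^{s/2}$ satisfies $g-k_z\in N_\lambda$, and
\[
\tau(w)^s|g(w)|^2=\Big(\tau(z)\cdot\frac{\tau(w)}{|1-\overline zw|}\cdot\frac{|1-(\overline zw)^m|}{|1-\overline zw|}\Big)^s\le\big(2m\tau(z)\big)^s\le(2\kappa)^s.\qedhere
\]
\end{proof}

\subsection{Sampling for $\Bergmaninf$}

\begin{theorem}
Let $\alpha>0$.
\begin{enumerate}[label=(\alph*)]
\item If $X$ is sampling for $\Bergmaninf$, then for some $\kappa\in(0,\alpha)$ the disks $D_\lambda^\kappa$ cover $\U$.
\item If for some $\kappa>\alpha$ and some compact $K\subset\U$ the disks $D_\lambda^\kappa$ cover $\U\setminus K$, then $X$ is sampling for $\Bergmaninf$.
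\end{enumerate}
\end{theorem}

\begin{proof}
(a) If $z$ lies in none of the disks $D_\lambda^\kappa$, then $1\lesssim\|k_z\|_X^2\le(2\kappa)^s$ by Lemma \ref{LemLocalInf}(b). This fails for small $\kappa$.

(b) Clearly $\|f\|_X\le\|f\|$. By Lemma \ref{LemLocalInf}(a), $(1-\sqrt{\eta(\kappa)})\|f\|\le2\|f\|_X+\max_K|f|$, and Lemma \ref{LemCompact}(b) applies.
\end{proof}

\subsection{Interpolation for $\Bergmaninf$}

\begin{theorem}
Let $\alpha>0$.
\begin{enumerate}[label=(\alph*)]
\item If $X$ is interpolating for $\Bergmaninf$, then for some $\kappa>\alpha$ the disks $D_\lambda^\kappa$ are pairwise disjoint.
\item If for some $\kappa\in(0,\alpha)$ the disks $D_\lambda^\kappa$ are pairwise disjoint, then $X$ is interpolating for $\Bergmaninf$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (b) was proved in Subsection \ref{SubInter}. For (a), let $\kappa>s$ and $z\in D_\lambda^\kappa\cap D_{\lambda'}^\kappa$ with $\lambda\neq\lambda'$, and choose $f$ as in \eqref{split}. By Lemma \ref{LemSchwarz},
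\[
1=\tau(z)^{s/2}|k_z(z)|\le\|f\|_{D^\kappa_\lambda}+\|k_z-f\|_{D^\kappa_{\lambda'}}\le(2M_X+1)\sqrt{\eta(\kappa)}.
\]
This fails for large $\kappa$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACHK} D. Aadi, C. Cruz, A. Hartmann and K. Kellay, \emph{Multiple sampling and interpolation in Bergman spaces}, arXiv:2202.07263.

\bibitem{BA} B. Berndtsson and M. Andersson, \emph{Henkin--Ramirez formulas with weight factors}, Ann. Inst. Fourier (Grenoble) \textbf{32} (1982), no.~3, 91--110.

\bibitem{BO95} B. Berndtsson and J. Ortega-Cerd\`a, \emph{On interpolation and sampling in Hilbert spaces of analytic functions}, J. Reine Angew. Math. \textbf{464} (1995), 109--128.

\bibitem{BHKM} A. Borichev, A. Hartmann, K. Kellay and X. Massaneda, \emph{Geometric conditions for multiple sampling and interpolation in the Fock space}, Adv. Math. \textbf{304} (2017), 1262--1295.

\bibitem{BS} S. Brekke and K. Seip, \emph{Density theorems for sampling and interpolation in the Bargmann--Fock space III}, Math. Scand. \textbf{73} (1993), 112--126.

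\bibitem{CMO} C. A. Cruz, X. Massaneda and J. Ortega-Cerd\`a, \emph{Multiple sampling and interpolation in a space of polynomials}, arXiv:2405.19945.

\bibitem{HKZ00} H. Hedenmalm, B. Korenblum and K. Zhu, \emph{Theory of Bergman Spaces}, Graduate Texts in Mathematics 199, Springer, New York, 2000.

\bibitem{KS} M. Krosky and A. Schuster, \emph{Multiple interpolation and extremal functions in the Bergman spaces}, J. Anal. Math. \textbf{85} (2001), 141--156.

\bibitem{Lue96} D. H. Luecking, \emph{Zero sequences for Bergman spaces}, Complex Variables Theory Appl. \textbf{30} (1996), 345--362.

\bibitem{Lue03} D. H. Luecking, \emph{Interpolating sequences for the Bergman space and the $\bar\partial$-equation in weighted $L^p$}, arXiv:math/0311360.

\bibitem{Lue14} D. H. Luecking, \emph{Interpolation schemes in weighted Bergman spaces}, arXiv:1412.0716.

\bibitem{OC} J. Ortega-Cerd\`a, \emph{Multipliers and weighted $\bar\partial$-estimates}, Rev. Mat. Iberoamericana \textbf{18} (2002), 355--377.

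\bibitem{SS} A. Schuster and K. Seip, \emph{A Carleson-type condition for interpolation in Bergman spaces}, J. Reine Angew. Math. \textbf{497} (1998), 223--233.

\bibitem{Sei93} K. Seip, \emph{Beurling type density theorems in the unit disk}, Invent. Math. \textbf{113} (1993), 21--39.

\end{thebibliography}

\end{document}
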